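# Finite-Time Braiding Exponents and Their Distance from Topological Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Finite-Time Braiding Exponent (FTBE) estimates the topological entropy $h$ of a planar flow from $n$ trajectories. On the basis of numerical fits, Budišić and Thiffeault proposed that in mixing flows its long-time value $h_n$ approaches $h$ as a power law tempered by an exponential, and they observed exponents near $-1/2$. We determine the exact asymptotics of $h-h_n$ for pseudo-Anosov stirring of a disk. To leading order, the gap is the expected area of the empty regions around the tips of the folds. When stretching is uniform and there are $m$ tips, $1-h_n/h\sim m/n$. For Gibbs measures the gap obeys a pure power law, and every positive decay exponent occurs for some mixing, area-preserving homeomorphism. Exponential tempering never occurs in this class, which includes Katok's smooth Bernoulli diffeomorphism.

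> A rubber band caught on a few floats stretches more slowly than a line of dye, because the band slips out of every fold that contains no float. Adding floats repairs the loss, and one would like to know how many are needed. We compute the loss for the standard topological models of stirring. It is decided by how often floats visit the places where the fluid is folded.

## I. Introduction

The trajectories of $n$ particles in a disk form a braid, and a braid stretches the loops that surround its strands. Thiffeault [1] used this stretching to measure chaos from sparse data. Budišić and Thiffeault [2] formalized it as the Finite-Time Braiding Exponent and studied it in the blinking vortex flow. They pointed out that extrapolating entropy from FTBEs requires two unproved statements: convergence to $h$ as $n\to\infty$, and a functional form for the error. Their fits favored a tempered power law $n^{-\alpha}e^{-cn}$ with $\alpha\approx1/2$. Further numerical studies of the dependence on $n$ appear in refs. [3, 4].

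The closest rigorous work is by Gambaudo and Pécou [5]. They showed that the growth rate of the braid of typical orbits of a disk diffeomorphism exists, is a topological invariant, and is at most $h$ in the smooth case. In the other direction, braids of suitably chosen *periodic* orbits approximate $h$ [6, 7]. Neither result measures the error made by randomly placed particles.

We compute that error for pseudo-Anosov maps, the canonical models of stirring by rods [8]. The rods correspond to one-pronged singularities, and they are not among the observed strands. Our theorem (Section II B) gives $h-h_n$ up to a factor $1+o(1)$. It therefore establishes both of the required statements in this class. Section IV shows that neither the tempering nor the exponent $1/2$ is a general feature of mixing flows.

The proof in Section III has two halves. To bound growth from above, we pull a material line out of the empty folds. This is a time-dependent version of pruning [9]. To bound growth from below, we let a relay of nearby particles stand in for each rod, in the spirit of ghost rods [10], and we compute the length lost at each handover. Occasionally no particle is available, and a separate argument shows that the loop recovers. The final formula resembles the first-order escape rates of Keller and Liverani [11], and our Lemma 1 plays the part of the Lasota–Yorke inequality in their theory.

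## II. Mathematical background

### A. Pseudo-Anosov stirring

Let $f$ be an orientation-preserving pseudo-Anosov homeomorphism of the sphere $\Sigma$, with one-pronged singularities allowed [12]. Thus $\Sigma$ has a flat metric of area one with finitely many singularities, and it carries horizontal and vertical foliations. The map multiplies horizontal lengths by $\lambda>1$ and vertical lengths by $1/\lambda$. Let $\infty$ be a fixed point, which we count among the singularities.

Our dynamics is any homeomorphism $F$ of the closed disk whose restriction to the interior is conjugate to $f$ on $\Sigma\setminus\{\infty\}$. We identify these two open disks. Trajectories come from any isotopy joining the identity to $F$, repeated periodically. The boundary circle carries no entropy, so $F$ has topological entropy $h=\log\lambda$.

A *tip* is a one-pronged singularity other than $\infty$. Let $P$ be the set of tips and $m=|P|$. The Euler–Poincaré formula gives $m\ge3$. Each tip $p$ has a flat chart
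$$D_p=\{(u,s):|u|\le r,\ 0\le s\le r\},\qquad (u,0)\sim(-u,0).$$
We fix $r<1/2$ so that the charts of size $2r$ are embedded, disjoint, and free of other singularities. In these coordinates $f(u,s)=(\lambda u,s/\lambda)$. We call $\{u=0\}$ the *prong* of $D_p$, and we call
$$B_p(u,s)=\{(u',s'):|u'|\le|u|,\ s'\le s\}$$
the *box* of $(u,s)$. It is a disk around $p$ bounded by one horizontal and one vertical segment.

The particles $X_0=\{x_1,\dots,x_n\}$ are drawn independently from an invariant probability measure $\mu$ on the open disk, and $X_t=f^tX_0$. **Throughout, $\mu$ is mixing and positive on open sets.**

In particular $\mu$ has no atoms. Every leaf is then null, because iteration shrinks its compact pieces to arbitrarily small diameter. Almost surely, no particle shares a leaf with another particle or with a singularity.

Fix a Markov partition into flat rectangles with the singularities on their boundaries. Let $W(x)$ be the horizontal segment through $x$ that crosses its rectangle, so that $f^{-1}W(fx)\subset W(x)$. Let $\mu_W$ be the conditional measure on $W$. We call $\mu$ *regular* if there are $c,A>0$ such that, for almost every $W$,
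$$\mu_W(I)\ge c|I|^A\quad\text{for every interval } I\subset W. \tag{1}$$
Flat area is regular, and so is every Gibbs measure (Section IV).

### B. Finite-Time Braiding Exponents

Let $\mathbf b_T$ be the braid of the particles over $T$ periods. Following ref. [2],
$$\operatorname{FTBE}(\mathbf b_T)=\frac1T\log\frac{|\mathbf b_T\ell_E|}{|\ell_E|}.$$
Here $\ell_E$ represents a generating set of the fundamental group of the punctured disk, and $|\cdot|$ counts intersections with the projection axis. These intersections spell out the images of the generators. Hence $|\mathbf b\ell_E|$ is comparable, up to a factor depending on $n$, to the largest word length $\|\mathbf b\|$ of the image of a generator.

**Definition (Empty area).** The empty area for $n$ strands is
$$\Delta_n=\sum_{p\in P}\int_{r/\lambda}^{r}\int_{-r}^{r}\bigl(1-\mu(B_p(u,s))\bigr)^n\,du\,ds. \tag{2}$$

This is the expected flat area of the points that have just entered a chart and whose box contains no particle.

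**Theorem.**

(a) *As $T\to\infty$, $\operatorname{FTBE}(\mathbf b_T)$ converges in probability to a constant $h_n$, independent of the projection axis and the isotopy.*

(b) *As $n\to\infty$, $h-h_n\ge(1-o(1))\Delta_n$.*

(c) *If $\mu$ is regular, then*
$$h-h_n=(1+o(1))\,\Delta_n .$$

Boxes have positive measure, and $\mu(B_p(u,r))\to0$ as $u\to0$. Therefore
$$\Delta_n\to0,\qquad \tfrac1n\log\Delta_n\to0. \tag{3}$$
In particular, exponentially small errors are $o(\Delta_n)$.

### C. Representation of loops

For a piecewise-linear curve $\gamma$, let $H(\gamma)$ and $V(\gamma)$ be its total horizontal and vertical lengths. A *rectilinear* curve avoids the singularities and consists of $N(\gamma)$ horizontal and vertical sides. Its *size* is
$$\Phi(\gamma)=H(\gamma)+V(\gamma)+N(\gamma).$$

A *loop* $\ell$ is a free homotopy class in $\Sigma\setminus(X\cup\{\infty\})$. Homotopies may cross the tips. The loop is *essential* if it is neither trivial nor peripheral. Its size $\Phi(\ell)$ is the infimum over rectilinear representatives, and one application of $f$ changes it by a factor of at most $\lambda$. We write $\iota(\ell,\beta)$ for the least number of crossings of $\ell$ with an arc $\beta$ between two particles.

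We use three standard facts about these foliations [12, 13].

**(F1)** Leaves are dense. No leaf is closed or joins two singularities.

**(F2)** The horizontal foliation is uniquely ergodic. Consequently, for every $\eta>0$ there is $C_\eta$ such that a horizontal segment of length $a$ crosses any interval $I$ of the prong of $D_p$ a number of times within $\eta a+C_\eta$ of $|I|a$.

**(F3)** Let $Z=X\cup P\cup\{\infty\}$. On the universal cover of $\Sigma\setminus Z$, the infimum of $H$ over paths is a pseudo-distance. Its quotient is an $\mathbb R$-tree whose points are the vertical leaves. All prongs at one lifted singularity or puncture count as one leaf. Straight segments minimize $H$ between their endpoints, and paths without backtracking in a vertical leaf minimize $V$.

A side of length $a$ meets the charts in at most $C(1+a)$ segments. So there is $C_0\ge1$, depending only on the flat metric and $r$, with the following property. A rectilinear curve in general position crosses the union of the $m$ prongs at most $C_0\Phi(\gamma)$ times. The same bound holds for any path made of three coordinate segments in a chart.

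## III. Estimating FTBEs

Constants $c,C>0$ may change from line to line. Unless indicated, they do not depend on $n$, the time, the configuration or the loop.

Lemma 1 will provide a constant $C_1\ge 1$ that depends only on the flat metric and $r$. After replacing $f$ by a power $f^k$, we assume that $f$ fixes every tip and every prong at $\infty$, and that
$$\lambda\ge\max(20C_0,4C_1).$$

This loses nothing. The function $\log\|\cdot\|$ is subadditive, and the braid of any fewer than $k$ consecutive periods has one of finitely many laws. Hence (a) for $f^k$ implies (a) for $f$, and both $h$ and $h_n$ scale by $k$. Changing variables in (2) gives $\Delta_n(f^k)=k\Delta_n(f)+O(e^{-cn})$, and this error is negligible by (3).

### A. Length of trajectories

We prove (a) by adapting the argument of ref. [5]. Let $\pi_X$ be the group of classes of paths in $\Sigma\setminus(X\cup\{\infty\})$ that leave and return to $\infty$ along a fixed vertical prong. This is the fundamental group of the punctured disk with a basepoint at the boundary. Define $\Phi$ on $\pi_X$ as for loops, and set
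$$\Lambda_T(X)=\sup_{g\ne1}\Phi(f^Tg)/\Phi(g).$$
This cocycle is submultiplicative, and $|\log\Lambda_T|\le hT$. Since $\mu^n$ is ergodic, Kingman's theorem gives a constant $h_n$ with $T^{-1}\log\Lambda_T\to h_n$ almost surely. The boundary loop has bounded size at all times, so $h_n\ge0$.

The size is subadditive on $\pi_X$. Conversely, join the particles to $\infty$ by disjoint polygonal arcs. A rectilinear curve crosses them at most $C(X)\Phi(\gamma)$ times. Thus size is comparable to word length, up to a finite factor $C(X)$.

The braid $\mathbf b_T$ acts as $f^T$ followed by conjugation with a power of the boundary loop. The power is $T$ times a fixed integer that records the turning of the isotopy about $\infty$. This conjugation changes word lengths by $O(T)$ for fixed $n$. After enlarging $C(X)$,
$$\bigl|\log(\|\mathbf b_T\|+T)-\log(\Lambda_T+T)\bigr|\le\log C(X_0)+\log C(X_T).$$
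The law of $X_T$ does not depend on $T$, so (a) follows. ∎

### B. Empty boxes

Among the particles in $D_p$ of height at most $s$, let $x_p(s)$ be the one closest to the prong. Put $\delta_p(s)=|u(x_p(s))|$, or $\delta_p(s)=r$ if there is no such particle. Let $d(X)=\sum_p\delta_p(r)$. The function $\delta_p$ is nonincreasing, and
$$\delta_p(r/\lambda;fX)=\min\{r,\lambda\delta_p(r;X)\},\qquad \Delta_n=\mathbb E\sum_p\int_{r/\lambda}^r2\delta_p(s)\,ds\ \ge\ r\,\mathbb E d. \tag{4}$$

Fix $\varepsilon\in(0,1/2)$ for the rest of this section. Divide $[r/\lambda,r]$ by points $s_0<\dots<s_q$ with equal spacing $\omega$, and form the Riemann sums
$$S^+=\sum_p\sum_{i=0}^{q-1}2\omega\delta_p(s_i),\qquad S^-=\sum_p\sum_{i=1}^{q}2\omega\delta_p(s_i).$$
By (4), $\mathbb E(S^+-S^-)\le2\omega\lambda\,\mathbb Ed\le2\lambda\Delta_n/q$. We fix $q$, independently of $n$, so that
$$|\mathbb ES^\pm-\Delta_n|\le\varepsilon\Delta_n. \tag{5}$$
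Finally, for every fixed $\kappa>0$,
$$\mathbb P\Bigl(\sum_p\delta_p(s_0)>\kappa\Bigr)=O(e^{-cn}). \tag{6}$$

### C. Retracting the folds

We prove (b). We will choose a large integer $j$, and then take $0<\kappa\le\min(r\lambda^{-j},1/(8C_0))$. Neither depends on $n$. Put $\delta'_p=(1-\varepsilon)\min(\delta_p,\kappa)$.

Take a rectilinear representative of a generator $g\in\pi_{X_0}$. Iterate it until
$$N+V\le20C_0H. \tag{7}$$

From then on, obtain $\gamma_t$ from $f\gamma_{t-1}$ by the following *cuts*, with $\delta'_p$ evaluated at $X_t$. Suppose a horizontal side contains in its interior the segment $\{|u|\le\delta'_p(s)\}\times\{s\}$, where $r/\lambda<s\le r$. Replace this segment by the vertical side of $B_p(\delta'_p(s),s)$. The box is empty, so $\gamma_t$ represents $f^tg$.

Inequality (7) persists. Write $H=H(\gamma_{t-1})$. Then $\Phi(f\gamma_{t-1})\le2\lambda H$, so there are at most $2C_0\lambda H$ cuts. Each adds at most $4$ to $N+V$ and removes at most $2\kappa$ of horizontal length. Hence $H(\gamma_t)\ge\lambda H/2$ and $(N+V)(\gamma_t)\le9C_0\lambda H$, which gives (7).

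To count cuts from below, consider $\gamma'=f^j\gamma_{t-j}$. It satisfies $N(\gamma')\le20C_0\lambda^{-j}H(\gamma')$. By (F2), for large $j$ its horizontal sides cross each interval $(s_{i-1},s_i]$ of each prong at least $(1-\varepsilon)\omega H(\gamma')$ times. This holds even after discarding the crossings within $\kappa$ of the end of a side, of which there are at most $2N(\gamma')$.

A segment deleted at a time strictly between $t-j$ and $t$ lies, at time $t$, in the part $\{s\le r/\lambda\}$ of a chart, because $\lambda^j\kappa\le r$. So all the counted crossings survive intact in $f\gamma_{t-1}$, and each produces a cut. Since $H(\gamma')\ge\lambda H(\gamma_{t-1})$,
$$H(\gamma_t)\le\lambda H(\gamma_{t-1})\bigl(1-a(X_t)\bigr),\qquad a=(1-\varepsilon)\sum_p\sum_{i=1}^q2\omega\delta'_p(s_i).$$

By (5) and (6), $\mathbb Ea\ge(1-\varepsilon)^3\Delta_n-o(\Delta_n)$. Birkhoff's theorem and (7) show that $\Phi(f^Tg)$ grows at exponential rate at most $h-\mathbb Ea$. Also $\Lambda_T\le C(X_0)\max_g\Phi(f^Tg)$, where $g$ runs over the generators. Thus $h_n\le h-\mathbb Ea$. As $\varepsilon$ is arbitrary, (b) follows. ∎

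### D. Attaching tips to strands

An *attachment* $\mathbf x$ chooses, for each tip $p$, a particle in $D_p$ whose box contains no other particle. Every $x_p(s)$ qualifies. The straight segment from $p$ to the chosen particle is its *slit*.

Removing the slits from $\Sigma\setminus(X\cup\{\infty\})$ does not change its homotopy type. Thus the representatives of a loop $\ell$ that avoid the slits determine a single class $\ell^{\mathbf x}$ in $\Sigma\setminus Z$. Define
$$U(\ell,\mathbf x)=\inf\{H(\gamma):\gamma\in\ell^{\mathbf x}\}.$$
As long as the attached particles remain in their charts,
$$U(f^k\ell,f^k\mathbf x)=\lambda^kU(\ell,\mathbf x). \tag{8}$$

**Lemma 1 (Tightening).** *There is $C_1$, depending only on the flat metric and $r$, with the following property. For every essential loop $\ell$, attachment $\mathbf x$ and $\eta>0$, the class $\ell^{\mathbf x}$ has a rectilinear representative with*
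$$H\le U(\ell,\mathbf x)+\eta,\qquad \Phi\le C_1\Phi(\ell).$$

*Proof.* Each slit is isotopic, within its box, to the path that follows the prong and then runs horizontally to the particle. Start with a representative of $\ell$ of size at most $2\Phi(\ell)$. Push each of its crossings with these paths along the path and over the tip. There are at most $C\Phi(\ell)$ crossings, and each adds bounded size. We obtain a rectilinear $\gamma\in\ell^{\mathbf x}$ with $\Phi(\gamma)\le C\Phi(\ell)$.

Lift $\gamma$ and project it to the tree of (F3). No leaf is closed or joins two punctures or singularities, so stabilizers of leaves are trivial or peripheral. The deck transformation of $\gamma$ therefore translates along an axis, by a distance at most $U(\ell,\mathbf x)$.

Take one period of the lift, starting over the axis. Its projection is a concatenation of at most $N(\gamma)+1$ geodesic segments. In a tree, the geodesic between the ends of such a concatenation consists of subsegments, at most one from each, in their original order. This follows by induction on the number of segments. Keep the corresponding parts of the horizontal sides. Their total length is at most $U(\ell,\mathbf x)$.

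Each discarded piece has both ends on one vertical leaf. Replace it by the direct path in that leaf, which does not increase $V$, by (F3). This path may pass through one singularity or puncture. In that case go around the point along an arbitrarily small rectilinear detour, which takes a bounded number of sides per prong passed.

At a singularity outside $Z$, the number of prongs is bounded. At a puncture, each intermediate prong separates the universal cover, so the discarded piece also crossed it. A horizontal side meets a given leaf at most once. The number of these prongs is therefore at most the number of sides of the piece.

The new curve has at most $CN(\gamma)$ sides, vertical length at most $V(\gamma)+\eta$, and horizontal length at most $U(\ell,\mathbf x)+\eta$. We may assume $\eta\le1$, and $U(\ell,\mathbf x)\le H(\gamma)$, so the size bound follows. ∎

In particular $U(\ell,\mathbf x)\le C_1\Phi(\ell)$. Moreover, for every $k\ge0$ and $\eta>0$, the loop $f^k\ell$ has a representative with
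$$H\le\lambda^kU(\ell,\mathbf x)+\eta,\qquad N+V\le C_1\Phi(\ell). \tag{9}$$

**Lemma 2 (Handover).** *Let $\mathbf x,\mathbf x'$ differ at one tip, where they choose particles $x,x'$ with $|u(x')|<|u(x)|$. Let $\beta$ run horizontally from $x$ to the prong, up the prong, and horizontally to $x'$. Then*
$$U(\ell,\mathbf x')\ge U(\ell,\mathbf x)-2|u(x)|\,\iota(\ell,\beta).$$

*Proof.* Let $\sigma,\sigma'$ be the slits of $x,x'$. Their union is an arc isotopic to $\beta$. By sliding crossings along this arc, we find a representative of $\ell$ that avoids all slits of $\mathbf x'$ and crosses $\sigma$ only $\iota(\ell,\beta)$ times.

Now take $\gamma\in\ell^{\mathbf x'}$ with $H(\gamma)$ close to $U(\ell,\mathbf x')$. The slits of $\mathbf x'$, together with $\sigma$, are disjoint proper arcs in $\Sigma\setminus Z$. Whenever a lift of $\gamma$ crosses the same lifted slit twice in succession, replace the intervening arc by a path alongside the slit. By (F3), this increases $H$ by an arbitrarily small amount.

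After finitely many steps the cyclic sequence of crossings is reduced, so each slit is crossed the least possible number of times. The curve now avoids the slits of $\mathbf x'$ and crosses $\sigma$ at most $\iota(\ell,\beta)$ times.

Push those crossings along $\sigma$ and over the tip. Each costs at most $2|u(x)|$ in horizontal length, up to an arbitrarily small error. The result represents $\ell^{\mathbf x}$. ∎

### E. Growth while the relay lasts

Fix an essential loop $\ell_0$. Write $\ell_t=f^t\ell_0$, $\Phi_t=\Phi(\ell_t)$ and $d_t=d(X_t)$. When $d_t<r$, let $\mathbf x_t$ attach each tip to $x_p(r)$, and put $U_t=U(\ell_t,\mathbf x_t)$. Set $\kappa_0=\min(r/2,1/(8C_0))$.

**Lemma 3.** *If $\lambda^kd_t\le\kappa_0$ and $C_1\Phi_t\le\lambda^kU_t$, then*
$$d_{t+k}\le\lambda^kd_t,\qquad U_{t+k}\ge(1-4C_0\lambda^kd_t)\lambda^kU_t,\qquad \Phi_{t+k}\le4U_{t+k}.$$

*Proof.* The particles $f^k\mathbf x_t$ form an attachment, which gives the first claim. By (9), $\Phi_{t+k}\le2\lambda^kU_t$. Starting from (8), apply Lemma 2 at each tip to pass from $f^k\mathbf x_t$ to $\mathbf x_{t+k}$. The total loss is at most
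$$2\lambda^kd_t\,C_0\Phi_{t+k}\le4C_0\lambda^kd_t\cdot\lambda^kU_t\le\tfrac12\lambda^kU_t.$$
Both remaining claims follow. ∎

We now choose new parameters $j$ and $0<\kappa\le\kappa_0/\lambda$. Call a time $t$ *active* if
$$d_t\le\kappa\quad\text{and}\quad\Phi_t\le4U_t.$$
Since $\lambda\ge4C_1$, Lemma 3 with $k=1$ shows:
$$\text{if } t \text{ is active and } d_{t+1}\le\kappa,\text{ then } t+1 \text{ is active.} \tag{10}$$

**Lemma 4.** *One can choose $j$ and $\kappa$, independently of $n$, and a function $\xi(X)\in[0,\varepsilon]$ with $\mathbb E\xi\le(1+2\varepsilon+o(1))\Delta_n$, such that*
$$U_{t+1}\ge\lambda U_t\bigl(1-\xi(X_t)\bigr)$$
*whenever the times $t-j,\dots,t$ are all active.*

*Proof.* Let $\zeta=\varepsilon r/(2q\lambda)$. Let $\beta$ be an arc as in Lemma 2, with vertical part $I$.

Apply (9) at time $t-j$, with $k=j+1$. This gives a representative of $\ell_{t+1}$ with $H\le\lambda^{j+1}U_{t-j}+\eta$ and $N+V\le4C_1U_{t-j}$. By (F2), its horizontal sides cross $I$ at most $(|I|+\zeta/4)H+CN$ times. Its vertical sides cross the rest of $\beta$ at most $C(N+V)$ times. For large $j$, therefore,
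$$\iota(\ell_{t+1},\beta)\le(|I|+\zeta/2)\lambda^{j+1}U_{t-j}.$$
Lemma 3 gives $\lambda^jU_{t-j}\le(1-4C_0\lambda\kappa)^{-j}U_t$. Hence, for small $\kappa$,
$$\iota(\ell_{t+1},\beta)\le(|I|+\zeta)\lambda U_t. \tag{11}$$

At time $t+1$, hand each tip over along the sequence $x_p(s_0),\dots,x_p(s_q)$. This leads from $f\mathbf x_t$ to $\mathbf x_{t+1}$. Suppressing $p$, write $a_i=\delta_p(s_i)$, and let $v_i\le s_i$ be the height of $x_p(s_i)$. By (8), Lemma 2 and (11), the asserted inequality holds with
$$\xi(X_t)=\sum_p\sum_{i=0}^{q-1}2a_i(v_{i+1}-v_i+\zeta).$$
Use this formula whenever $d_t\le\kappa$, and put $\xi=0$ otherwise. Then $0\le\xi\le2\lambda\kappa(r+q\zeta)$, which is at most $\varepsilon$ for small $\kappa$.

Since $a_{i+1}\le a_i$,
$$a_i(v_{i+1}-v_i)\le a_i\omega+a_i(s_i-v_i)-a_{i+1}(s_{i+1}-v_{i+1}).$$
Let $G(X)=\sum_p2\delta_p(r)\bigl(r-s(x_p(r))\bigr)$, omitting empty charts. The product of a width and a height is invariant under $f$. Summing the last inequality therefore gives, when $d(X)\le\kappa$,
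$$\xi(X)\le S^+(fX)+\varepsilon r\,d(X)+G(X)-G(fX).$$
The difference $G(X)-G(fX)$ is bounded and has mean zero. By (6), its integral over $\{d\le\kappa\}$ is $O(e^{-cn})$. Now (4) and (5) give the bound on $\mathbb E\xi$. ∎

### F. Recovery after the relay fails

Times with $d_t>\kappa$ are rare, but after such a time the loop could shrink for a long while. Regularity of $\mu$ rules this out.

**Lemma 5.** *Suppose $\mu$ is regular. For large $n$ there is an essential simple loop $\ell_0=\ell_0(X_0)$, with $\Phi(\ell_0)\le C$, such that*
$$\limsup_{t\to\infty}\mathbb P(t\text{ is not active})=O(e^{-cn}).$$

*Proof.* **Sliding.** Let $\mathcal F_t$ be generated by the segments $W_i=W(f^tx_i)$. These $\sigma$-algebras increase with $t$. Given $\mathcal F_t$, the particles are independent with laws $\mu_{W_i}$. The segments are disjoint, so sliding particles along them canonically identifies the loops of all configurations in one atom of $\mathcal F_t$.

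In the first Markov rectangle that contains two particles of $X_0$, let $\ell_0$ surround the segment between the two lowest ones. This loop has bounded size and is invariant under sliding. A slide at time $t$ pulls back to a slide at time $0$, so $\ell_t$ is also invariant under sliding.

Call $t$ *populated* if both of the following hold:

- every Markov rectangle contains a particle;
- for each tip, the closures of at least $m+2$ of the segments $W_i$ meet its prong.

This event belongs to $\mathcal F_t$. It fails with probability $O(e^{-cn})$, because $\mu$ is positive on open sets. Fix a populated time $t$. All choices below are $\mathcal F_t$-measurable.

**A heavily crossed arc.** In each rectangle, join particles consecutive in height by straight segments. Call two rectangles adjacent if their horizontal sides share an interval. Vertical leaves are dense, so the adjacency graph is connected. Fix, once and for all, a spanning tree of this graph and a closed nonsingular shared interval for each of its edges. Through the midpoint of each such interval, join the two particles nearest to it in height, one in each rectangle.

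We obtain an embedded tree with vertex set $X_t$, which moves by isotopy under sliding. Each edge lies in one or two strips without other particles. It is therefore homotopic to a rectilinear path of bounded size.

The complement of this tree in $\Sigma\setminus\{\infty\}$ is an annulus. Put a simple representative of $\ell_t$ in minimal position with the edges. It meets the tree, since it is essential. Each arc between consecutive crossings is boundary-parallel in the annulus, so it can be replaced by a rectilinear path of size at most $Cn$. Hence the edge $\beta$ with the most crossings satisfies
$$\iota(\ell_t,\beta)\ge c\,n^{-2}\Phi_t. \tag{12}$$

Let $y,z$ be the endpoints of $\beta$. By construction there is a flat rectangle $R$, of width at least $c$ and height at most $C$, whose horizontal sides lie in $W(y)$ and $W(z)$ and whose interior meets no $W_i$. When $y,z$ lie on those sides, $\beta$ is homotopic to the segment joining them in $R$.

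**A thin column.** Put $L=n^3$. Extend the vertical lines of $R$ a distance $2L$ above and below its middle. At most $CL$ of them meet a singularity. So some interval of them, of width $c/L$, sweeps out a nonsingular flat band.

For small $c$ the band is embedded. Indeed, a suitable power of $f$ makes its diameter $O(\sqrt c)$. A small convex flat set avoiding the singularities is embedded, since all cone angles are at least $\pi$.

Divide the band into $4n$ columns of width $w\asymp n^{-4}$, and shorten each to the heights $[-L,L]$. The columns have disjoint interiors. Thus some column $Q$, other than the two outermost, satisfies
$$\sum_i\mu_{W_i}(Q)\le\tfrac12. \tag{13}$$
Write $\tau Q$ for the concentric rectangle scaled by $\tau$. No point of a chart with $|u|<w$ lies in $Q$. Otherwise the band would contain a point of the prong at a height in $[-L,L]$, and hence would contain the tip.

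**A trial.** Let $k$ be the least integer with $\lambda^k\ge n^7$, and put $\rho=\lambda^{-k}\kappa/(2m)$. For each tip, designate a particle whose segment reaches its prong. Take these $m$ particles distinct from each other and from $y,z$. Consider the event that:

1. $y$ and $z$ lie on the horizontal sides of $R$, inside $\frac14Q$;
2. each designated particle lies in its chart, with $|u|\le\rho$;
3. all remaining particles lie outside $Q$.

By (1), (13) and independence, its conditional probability is at least $c\,w^{2A}\rho^{mA}\ge n^{-C}=:\theta$.

Let $E_t$ be the union of the atoms of $\mathcal F_{t+2k}$ that meet this event. Within such an atom, the time-$t$ positions vary horizontally by $O(\lambda^{-2k})$. This is much smaller than $\rho$, which is much smaller than $w$. So, for large $n$, on $E_t$ the particles $y,z$ lie in $\frac12Q$, no other particle lies in $\frac34Q$, and $d_t\le\lambda^{-k}\kappa$.

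**A successful trial restarts the relay.** Assume $E_t$ occurs. For $\frac12<\tau<\frac34$, the rectangle $\tau Q$ is a twice-punctured disk containing an arc homotopic to $\beta$. Disjoint essential simple arcs in such a disk are parallel, and each can be made to cross $\beta$ once. Consequently every representative of $\ell_t$ crosses $\partial(\tau Q)$ at least $2\iota(\ell_t,\beta)$ times.

In coordinates centered on $Q$, these boundaries are the level sets of $\max(2|u|/w,|s|/L)$. The variation of this function along a curve is at most $2H/w+V/L$. Integrating over $\tau$ for the representative of Lemma 1, and using (12), we get
$$\frac{2U_t}{w}+\frac{C_1\Phi_t}{n^3}\ \ge\ \frac12\iota(\ell_t,\beta)\ \ge\ c\,n^{-2}\Phi_t .$$
For large $n$ this gives $U_t\ge c\,n^{-6}\Phi_t$, and hence $C_1\Phi_t\le\lambda^kU_t$. By Lemma 3, time $t+k$ is active.

**Repetition.** Put $M=\lceil n/\theta\rceil$, which is polynomial in $n$. For $t\ge2kM$, consider trials at times $t-2kM,\dots,t-4k,t-2k$. By successive conditioning, the probability that all these times are populated and all trials fail is at most $(1-\theta)^M\le e^{-n}$.

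The probability that some time in $[t-2kM,t]$ is unpopulated or has $d>\kappa$ is $O(kMe^{-cn})$. Outside these two events, a trial succeeds, and (10) makes $t$ active. Reducing $c$ absorbs the factor $kM$. ∎

### G. Number of strands

We can now prove (c). Take $\ell_0$ from Lemma 5. Let $\Psi_t=U_t$ at active times and $\Psi_t=\Phi_t$ otherwise. Then $\Phi_t/4\le\Psi_t\le C_1\Phi_t$, so $\log(\Psi_{t+1}/\Psi_t)$ is uniformly bounded. Lemma 4 gives, for $t\ge j$,
$$\log\frac{\Psi_{t+1}}{\Psi_t}\ge h-\frac{\xi(X_t)}{1-\varepsilon}-C\,\mathbf 1\{\text{one of } t-j,\dots,t+1\text{ is not active}\}.$$
Sum over $t$, take expectations, and use Lemmas 4 and 5 together with (3):
$$\liminf_{T\to\infty}\frac1T\mathbb E\log\Phi_T\ge h-\Bigl(\frac{1+2\varepsilon}{1-\varepsilon}+o(1)\Bigr)\Delta_n.$$

Representing $\ell_0$ by an element of $\pi_{X_0}$ shows that $\Phi_T\le C(X_0)\Lambda_T$. Since $T^{-1}\log\Phi_T$ is uniformly bounded, Fatou's lemma shows that the left side is at most $h_n$. As $\varepsilon$ is arbitrary, $h-h_n\le(1+o(1))\Delta_n$. Together with (b), this proves the theorem. ∎

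## IV. Extrapolating topological entropy

Every measure covered by the theorem can be realized as area. Blowing up $\infty$ to its circle of directions turns $f$ into a homeomorphism of the closed disk. The measure $\mu$ is nonatomic, positive on open sets and zero on the boundary. By the Oxtoby–Ulam theorem [14], a homeomorphism of the disk carries it to normalized area. The examples below can therefore all be read as mixing, area-preserving maps with uniformly seeded particles.

**Corollary 1 (Uniform stretching).** *If $\mu$ is flat area, then*
$$1-\frac{h_n}{h}=\frac mn+o\Bigl(\frac1n\Bigr).$$

*Proof.* Flat area is mixing and satisfies (1) with $A=1$. The box $B_p(u,s)$ has area $2|u|s$, so
$$\Delta_n=m\int_{r/\lambda}^r\frac{1-(1-2rs)^{n+1}}{(n+1)s}\,ds=\frac{mh}{n+1}+O(e^{-cn}).$$
Apply part (c). ∎

To leading order the relative error depends only on the number of tips. For the pseudo-Anosov map of the three-rod protocol $\sigma_1\sigma_2^{-1}$ [8], it is $3/n$. Without knowing $m$, one can remove the leading error by extrapolation:
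$$2h_{2n}-h_n=h+o(1/n).$$

**Corollary 2 (Nonuniform stretching).** *Let $\mu$ be the Gibbs measure of a Hölder function $\varphi$ on $\Sigma$, with pressure $\mathcal P(\varphi)$. Let $\bar\varphi(p)$ be the mean of $\varphi$ on the periodic orbit of the tip $p$, and put $\chi_p=\mathcal P(\varphi)-\bar\varphi(p)$. Then, for large $n$,*
$$c\,n^{-\alpha}\le h-h_n\le C\,n^{-\alpha},\qquad \alpha=\frac{h}{\max_p\chi_p}.$$
*For each $f$, every $\alpha\in(0,\infty)$ occurs.*

*Proof.* The Markov partition gives a finite-to-one coding by a mixing subshift of finite type. Its Gibbs measure is mixing and fully supported. A cylinder of length $k$ has measure comparable to $\exp(S_k\varphi-k\mathcal P(\varphi))$, where $S_k\varphi$ is the Birkhoff sum at any of its points [15]. Leaves are null, so the coding is one-to-one almost everywhere.

By the cylinder estimate, each admissible future word of length $k$ has conditional probability at least $e^{-C(k+1)}$ given the past. An interval $I\subset W$ contains the interval of such a word with $k\le C+\log(1/|I|)/h$. This proves (1).

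Let $s\in[r/\lambda,r]$ and $r\lambda^{-k-1}<|u|\le r\lambda^{-k}$. The box $B_p(u,s)$ contains a cylinder of length $k+O(1)$ through $p$, and is covered by boundedly many cylinders of length $k$. For $0\le i\le k$, its image under $f^i$ is within $C(\lambda^{-i}+\lambda^{i-k})$ of $f^ip$. Hence $S_k\varphi=k\bar\varphi(p)+O(1)$ on the box, and
$$\mu(B_p(u,s))\asymp e^{-k\chi_p}\asymp|u|^{\chi_p/h}.$$
The prong is null, so $\chi_p>0$. Substituting in (2) gives $\Delta_n\asymp\sum_pn^{-h/\chi_p}$, and part (c) gives the bounds.

Finally, take $\varphi_\tau=-\tau\operatorname{dist}(\cdot,P)$. Then every $\chi_p$ equals $\mathcal P(\varphi_\tau)$, which is positive and continuous in $\tau$. By the variational principle it tends to $\infty$ as $\tau\to-\infty$.

As $\tau\to+\infty$, the mean of $\operatorname{dist}(\cdot,P)$ under the Gibbs measure is at most $h/\tau$. Every limit measure on the subshift is thus carried by the finite preimage of $P$. Upper semicontinuity of entropy gives $\mathcal P(\varphi_\tau)\to0$. So $\alpha$ takes every positive value. ∎

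**Corollary 3 (No tempering).** *For every system of Section II A, $\frac1n\log(h-h_n)\to0$. In particular, there is a $C^\infty$ area-preserving Bernoulli diffeomorphism of the disk for which $h-h_n$ is not $O(n^{-\alpha}e^{-cn})$ for any $\alpha\in\mathbb R$ and $c>0$.*

*Proof.* The first claim follows from (b), (3) and $h_n\ge0$.

For the second, use Katok's diffeomorphism [16, 17]. Its construction slows down a hyperbolic toral automorphism near the four fixed points of $x\mapsto-x$. The resulting map commutes with this involution and is topologically conjugate to the automorphism. One then passes to the quotient sphere and opens one of the four points into the boundary.

Normalize the conjugacy to fix $0$ and be homotopic to the identity. It is then unique, so it commutes with the involution and descends to the sphere. Katok's map, with its area measure, is therefore a system of Section II A with $m=3$. ∎

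## V. Discussion

For pseudo-Anosov stirring, the dependence of FTBEs on the number of strands is as follows.

- For regular measures, the long-time FTBE converges to topological entropy, and the error is asymptotic to the empty area $\Delta_n$.
- Under uniform stretching, each tip contributes $1/n$ to the relative error.
- Under nonuniform stretching described by a Gibbs measure, the error is a power law set by the least visited tip. Topologically conjugate area-preserving maps can have different exponents.
- The error is never exponentially small.

An extrapolation in $n$ should therefore treat the exponent as a property of the flow, to be estimated along with $h$. An apparent exponential cutoff over a finite range of $n$ need not persist.

These results have limits. We take $T\to\infty$ before $n\to\infty$. For the area measure of Katok's smooth map we prove only the lower bound on the error, since we have not established (1) for it. We also make no claim about the blinking vortex flow, so the fits reported in ref. [2] for that flow are not contradicted. In such flows folding is presumably spread along curves of tangency rather than concentrated at finitely many tips, and the analogue of formula (2) remains to be found.
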